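\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}

\begin{document}

\title{A short proof of the decomposition theorem for triangle-free planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $(2,1)$-decomposition of a graph splits its edges into a $2$-degenerate graph and a matching. Xu and Zhu proved that such a decomposition exists for all triangle-free planar graphs, and Laso\'n, Bosek, Gutowski and Przyby{\l}o extended this to all graphs of arboricity at most $2$. We give a self-contained proof of both results in about one page. It keeps the reductions of Laso\'n et al.\ and replaces the main part of their induction by a short extremal argument. The same argument proves their theorem for arbitrary arboricity.
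\end{abstract}

\section{Introduction}

A graph is \emph{$d$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $d$. A \emph{$(d,h)$-decomposition} of a graph is a partition of its edges into a $d$-degenerate graph and a graph of maximum degree at most $h$. A classical result on splitting a sparse graph into simple pieces is due to Nash-Williams \cite{NW}: a graph has \emph{arboricity} at most $k$, that is, it is a union of $k$ forests, exactly when each nonempty set $X$ of vertices spans at most $k(|X|-1)$ edges.

Much of the interest in $(d,h)$-decompositions comes from defective coloring. If the degenerate part is colored greedily from lists of size $d+1$, then each vertex shares its color with at most $h$ neighbors, so the graph is \emph{$h$-defective $(d+1)$-choosable}. Cho et al.\ \cite{Cho} showed that planar graphs have $(4,1)$-, $(3,2)$- and $(2,6)$-decompositions. For triangle-free planar graphs, $1$-defective $3$-choosability was established by \v{S}krekovski \cite{Sk}, and Xu and Zhu obtained the corresponding decomposition.

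\begin{theorem}[Xu and Zhu \cite{XZ}]\label{thm-planar}
If $G$ is a simple triangle-free planar graph, then $G-M$ is $2$-degenerate for some matching $M$ of $G$.
\end{theorem}

Greedy coloring also works for online DP-coloring (see \cite{KKLZ} for the definition), which gives the following consequence.

\begin{corollary}[\cite{XZ}]
Simple triangle-free planar graphs are $1$-defective online $3$-DP-colorable.
\end{corollary}

The proof in \cite{XZ} is a simultaneous induction on four statements about the outer face, with two recursively defined families of exceptional configurations. Laso\'n, Bosek, Gutowski and Przyby{\l}o recently showed that only the sparsity of the graph matters.

\begin{theorem}[Laso\'n et al.\ \cite{LBGP}]\label{thm-k}
Let $k\ge 2$. If each nonempty set $X\subseteq V(G)$ spans at most $k(|X|-1)$ edges, then $G$ has a $(k,k-1)$-decomposition.
\end{theorem}

Their proof keeps a potential function positive while shrinking the graph by three simple reductions. The difficulty is to show that some reduction is always available. For this they introduce scores of vertices, obstructions, and ranks of independent families of reductions, and they run an induction over a class larger than the graphs of arboricity at most $k$.

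This note gives a short proof of Theorem~\ref{thm-planar}. The closest earlier work is \cite{LBGP}. Our potential (up to a factor of $2$), our tight sets (called dangerous there) and the reductions in Claims~\ref{cl-degree}, \ref{cl-edge} and \ref{cl-edge-k} all appear in that paper, and Theorem~\ref{thm-main} below is a special case of its main lemma. More generally, the argument is an instance of the potential method, known for example from \cite{KY} and used with vertex capacities in \cite{JKMX}.

The new step is Claim~\ref{cl-count}. We retain the bound on the arboricity throughout the induction, and then one maximal set and one minimal set suffice to find a reduction. No scores, obstructions or ranks are needed, and the auxiliary statements of \cite{XZ} about the outer face are neither used nor reproved. Sections~\ref{sec-pairs} and~\ref{sec-proof} contain the whole proof of Theorem~\ref{thm-planar}; the only outside fact they use is Euler's formula. Section~\ref{sec-k} adapts the argument to Theorem~\ref{thm-k}.

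Graphs are finite and loopless, and may have parallel edges unless they are called simple. We write $d_G(v)$ for the degree of $v$, $\delta(G)$ for the minimum degree, and $e(X)$ for the number of edges with both ends in $X\subseteq V(G)$. We use freely that a $d$-degenerate graph remains $d$-degenerate when a new vertex of degree at most $d$ is added.

\section{Admissible pairs}\label{sec-pairs}

The matching will be built one edge at a time, so the induction has to record a set $S$ of vertices that may no longer be matched.

\begin{definition}\label{def-adm}
Let $G$ be a graph and $S\subseteq V(G)$. The \emph{potential} of $X\subseteq V(G)$ is
\[
\rho(X)=2|X|-|X\cap S|-e(X).
\]
The pair $(G,S)$ is \emph{admissible} if every nonempty $X\subseteq V(G)$ satisfies
\[
e(X)\le 2|X|-2\qquad\text{and}\qquad \rho(X)\ge 1.
\]
A set $T\subseteq V(G)$ is \emph{tight} if $\rho(T)=1$.
\end{definition}

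Deleting vertices from an admissible pair leaves an admissible pair. As $\rho(\emptyset)=0$, tight sets are nonempty.

\begin{observation}\label{obs}
Let $T$ be a tight set of an admissible pair $(G,S)$.
\begin{enumerate}
\item[(a)] $T$ meets $S$.
\item[(b)] If $X$ meets $T$, then $\rho(X\cup T)\le\rho(X)$. If moreover $X$ is tight, then so is $X\cap T$.
\end{enumerate}
\end{observation}

\begin{proof}
Part (a) holds because $|T\cap S|=2|T|-e(T)-1\ge 1$. For (b), the inequality $e(X\cup T)+e(X\cap T)\ge e(X)+e(T)$ gives
\[
\rho(X\cup T)+\rho(X\cap T)\le\rho(X)+\rho(T)=\rho(X)+1,
\]
and each term on the left is at least $1$.
\end{proof}

\begin{theorem}\label{thm-main}
If $(G,S)$ is admissible, then $G-S$ has a matching $M$ such that $G-M$ is $2$-degenerate.
\end{theorem}

In a simple triangle-free planar graph $G$, Euler's formula gives $e(X)\le 2|X|-4$ when $|X|\ge3$, and $e(X)\le |X|-1\le 2|X|-2$ when $|X|\in\{1,2\}$. Hence $(G,\emptyset)$ is admissible, and Theorem~\ref{thm-main} implies Theorem~\ref{thm-planar}.

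\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

Call a matching as in the theorem \emph{good} for $(G,S)$. Suppose that some admissible pair has no good matching, and choose such a pair $(G,S)$ with $|V(G)|$ smallest. Clearly $V(G)\neq\emptyset$. Let
\[
A=\{v\in V(G)\setminus S:\ d_G(v)=3\}.
\]

\begin{claim}\label{cl-degree}
$\delta(G)\ge3$.
\end{claim}

\begin{proof}
If $d_G(v)\le2$, then a good matching for $(G-v,S\setminus\{v\})$ is good for $(G,S)$.
\end{proof}

\begin{claim}\label{cl-edge}
Let $uv$ be an edge with $v\in A$ and $u\notin S$. Then $u\notin A$, and some tight set contains $u$ but not $v$.
\end{claim}

\begin{proof}
If $u\in A$, take a good matching $M$ for $(G-\{u,v\},S)$. Both $u$ and $v$ have degree $2$ in $G-uv$, so $M\cup\{uv\}$ is good for $(G,S)$, a contradiction.

Suppose that every tight set containing $u$ also contains $v$. Then each subset of $V(G-v)$ containing $u$ has potential at least $2$. So $(G-v,S\cup\{u\})$ is admissible and has a good matching $M$. As $M$ does not cover $u$, and $v$ has degree $2$ in $G-uv$, again $M\cup\{uv\}$ is good for $(G,S)$.
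\end{proof}

To bound $|A|$, we grow a set from $S$ until it contains $A$, losing at least one unit of potential for each vertex of $A$.

\begin{claim}\label{cl-count}
$|A|\le|S|$.
\end{claim}

\begin{proof}
Choose a maximal set $X$ such that $S\subseteq X\subseteq V(G)$ and
\[
\rho(X)+|X\cap A|\le|S|.
\]
This is possible because $S$ itself qualifies. The maximality of $X$ has two consequences.
\begin{enumerate}
\item[(i)] \emph{Every $v\in A\setminus X$ has a neighbor outside $X$.} Otherwise, adding $v$ to $X$ would lower $\rho(X)$ by one and raise $|X\cap A|$ by one.
\item[(ii)] \emph{Every tight set $T\not\subseteq X$ meets $A\setminus X$.} Otherwise, adding $T$ to $X$ would leave $X\cap A$ unchanged. By Observation~\ref{obs}, it would not raise $\rho(X)$, since $T$ meets $S\subseteq X$.
\end{enumerate}

As $\rho(X)\ge0$, it suffices to show that $A\subseteq X$. Suppose not. By (i), some vertex of $A$ has a neighbor outside $X$. By Claim~\ref{cl-edge}, this neighbor is not in $A$ and lies in a tight set. So we may choose a smallest tight set $T$ with $T\not\subseteq X\cup A$.

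By (ii), $T$ contains a vertex $v\in A\setminus X$, and by (i), $v$ has a neighbor $u\notin X$. By Claim~\ref{cl-edge}, $u\notin A$ and some tight set $T'$ contains $u$ but not $v$.
\begin{itemize}
\item If $u\in T$, then $T\cap T'$ is tight by Observation~\ref{obs}(b). It contains $u\notin X\cup A$, and it omits $v$.
\item If $u\notin T$, then at most two edges join $v$ to $T\setminus\{v\}$, so $\rho(T\setminus\{v\})\le\rho(T)=1$. As $v\in A$, the set $T\setminus\{v\}$ is not contained in $X\cup A$. In particular it is nonempty, and hence tight.
\end{itemize}
Both cases contradict the choice of $T$.
\end{proof}

By Claim~\ref{cl-degree}, the vertices of $A\cup S$ have degree at least $3$, and all other vertices have degree at least $4$. Together with Claim~\ref{cl-count}, this gives
\[
2\le 2\rho(V(G))=\sum_{v\in V(G)}\bigl(4-d_G(v)\bigr)-2|S|\le |A|-|S|\le 0.
\]
This contradiction proves Theorem~\ref{thm-main}, and with it Theorem~\ref{thm-planar}. \qed

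\section{Proof of Theorem \ref{thm-k}}\label{sec-k}

This section is not needed for Theorem~\ref{thm-planar}. Let $G$ satisfy the hypothesis of Theorem~\ref{thm-k}. In place of the set $S$, take a function $r:V(G)\to\mathbb{Z}_{\ge0}$, write $r(X)=\sum_{v\in X}r(v)$, and put
\[
\rho(X)=k|X|-r(X)-e(X).
\]
Call $(G,r)$ admissible if $\rho(X)\ge1$ for all nonempty $X$, and define tight sets as before. Observation~\ref{obs}(b) holds with the same proof. If $v\notin Y$ and $e(v,Y)$ denotes the number of edges from $v$ to $Y$, then
\begin{equation}\label{eq-add}
\rho(Y\cup\{v\})=\rho(Y)+k-r(v)-e(v,Y).
\end{equation}

We show that each admissible pair has a set $F\subseteq E(G)$ such that $G-F$ is $k$-degenerate and every vertex $v$ satisfies
\begin{equation}\label{eq-F}
d_F(v)\le k-1-r(v)\qquad\text{and}\qquad d_F(v)\le\max\{0,\,d_G(v)-k\}.
\end{equation}
Taking $r=0$ then gives Theorem~\ref{thm-k}. Let $(G,r)$ be a counterexample with $|V(G)|+|E(G)|$ smallest. As in Claim~\ref{cl-degree}, $\delta(G)\ge k+1$. Let
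\[
A=\{v\in V(G):\ d_G(v)+r(v)\le 2k-1\}.
\]
For $v\in A$ we have $r(v)\le k-2$, and the second inequality in \eqref{eq-F} implies the first.

\begin{claim}\label{cl-edge-k}
Let $uv$ be an edge with $v\in A$. Then $u\notin A$, and some tight set contains $u$ but not $v$.
\end{claim}

\begin{proof}
Suppose not. If $u\in A$, let $r'=r$. If $u\notin A$, obtain $r'$ from $r$ by adding one to $r(u)$. In the latter case, passing to $(G-uv,r')$ lowers the potential only of the sets that contain $u$ but not $v$. These sets lose one unit, and by assumption none of them is tight. So in both cases $(G-uv,r')$ is admissible and has a set $F'$ as required.

Let $F=F'\cup\{uv\}$, so that $G-F$ is $k$-degenerate. Since $\delta(G)\ge k+1$, the second inequality in \eqref{eq-F} holds at $u$ and $v$. The first one follows at each end of $uv$ that lies in $A$. If $u\notin A$, it holds at $u$ because $r'(u)=r(u)+1$. Thus $(G,r)$ is not a counterexample.
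\end{proof}

Let $T_1,\dots,T_t$, where $t\ge0$, be the minimal tight sets, and let $S$ be their union. Every tight set meets $S$. By Observation~\ref{obs}(b) the sets $T_i$ are pairwise disjoint, so $\rho(S)\le t$. The hypothesis on $G$ gives $r(T_i)=k|T_i|-e(T_i)-1\ge k-1$, so $r(S)\ge(k-1)t$.

Moreover, $S\cap A=\emptyset$. Indeed, suppose $v\in T_i\cap A$. By Claim~\ref{cl-edge-k}, Observation~\ref{obs}(b) and the minimality of $T_i$, the vertex $v$ has no neighbor in $T_i$. Then \eqref{eq-add} gives $\rho(T_i)\ge k-r(v)\ge2$, which is false.

\begin{claim}\label{cl-count-k}
$|A|\le t$.
\end{claim}

\begin{proof}
Choose a maximal set $X\supseteq S$ with $\rho(X)+|X\cap A|\le t$. By maximality and \eqref{eq-add}, each $v\in A\setminus X$ satisfies $e(v,X)\le k-r(v)$, and in particular has a neighbor outside $X$. As in Claim~\ref{cl-count}, every tight set not contained in $X$ meets $A\setminus X$.

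It suffices to show that $A\subseteq X$. Otherwise, by Claim~\ref{cl-edge-k}, there is a smallest tight set $T\not\subseteq X\cup A$, and it contains a vertex $v\in A\setminus X$. The set $T\setminus\{v\}$ is not contained in $X\cup A$, so it is neither empty nor tight. Now \eqref{eq-add} yields
\[
e(v,T\setminus\{v\})>k-r(v)\ge e(v,X),
\]
so $v$ has a neighbor $u\in T\setminus X$. By Claim~\ref{cl-edge-k}, $u\notin A$ and some tight set $T'$ contains $u$ but not $v$. The tight set $T\cap T'$ contradicts the choice of $T$.
\end{proof}

The quantity $2k-d_G(v)-2r(v)$ is at most $k-1$ for $v\in A$, and at most $-r(v)$ for $v\notin A$. Summing over all vertices and using $S\cap A=\emptyset$ and Claim~\ref{cl-count-k}, we obtain
\[
2\le2\rho(V(G))\le(k-1)|A|-r(S)\le(k-1)(|A|-t)\le0,
\]
a contradiction. \qed

\begin{thebibliography}{9}

\bibitem{Cho}
E.-K. Cho, I. Choi, R. Kim, B. Park, T. Shan and X. Zhu,
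\emph{Decomposing planar graphs into graphs with degree restrictions},
J. Graph Theory (2022); arXiv:2007.01517.

\bibitem{JKMX}
Y. Jing, A. Kostochka, F. Ma and J. Xu,
\emph{Defective DP-colorings of sparse simple graphs},
arXiv:2006.10244, 2020.

\bibitem{KKLZ}
S.-J. Kim, A. Kostochka, X. Li and X. Zhu,
\emph{On-line DP-coloring of graphs},
Discrete Appl. Math. 285 (2020), 443--453.

\bibitem{KY}
A. Kostochka and M. Yancey,
\emph{Ore's conjecture for $k=4$ and Gr\"otzsch's theorem},
Combinatorica 34 (2014), 323--329.

\bibitem{LBGP}
M. Laso\'n, B. Bosek, G. Gutowski and J. Przyby{\l}o,
\emph{Arboricity nearly bounds degeneracy},
arXiv:2608.15701, 2026.

\bibitem{NW}
C. St. J. A. Nash-Williams,
\emph{Decomposition of finite graphs into forests},
J. London Math. Soc. 39 (1964), 12.

\bibitem{Sk}
R. \v{S}krekovski,
\emph{A Gr\"otzsch-type theorem for list colourings with impropriety one},
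Combin. Probab. Comput. 8 (1999), 493--507.

\bibitem{XZ}
R. Xu and X. Zhu,
\emph{Decomposition of triangle-free planar graphs},
arXiv:2207.09659, 2022.

\end{thebibliography}

\end{document}
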